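\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\tw}{\widetilde{w}}
\newcommand{\V}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\vf}{\varphi}

\title{Minimal weakly isotropic forms over semiglobal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Mathematics Subject Classification} (2020): 11E04, 11E81, 12D15 (primary); 12J10, 14H05 (secondary).\\
\textit{Key words and phrases.} Quadratic forms, weak isotropy, torsion forms, real fields, henselian valuations, semiglobal fields, local-global principles.}

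\begin{document}

\begin{abstract}
For a field $K$, let $\tw(K)$ be the supremum of the dimensions of minimal weakly isotropic quadratic forms over function fields in one variable over $K$. We prove that $\tw(K)=\tw(Kv)$ for every henselian valuation $v$ on $K$ whose residue field $Kv$ has characteristic different from $2$. This answers a question of Archita and Becher. No condition is placed on the value group. The proof rests on a local-global principle for minimality, which we obtain by patching weakly isotropic hyperplanes over a compact space of real valuations. The same principle holds over fraction fields of two-dimensional henselian local domains, where it gives a sharp bound in terms of the residue field.
\end{abstract}

\maketitle

\section{Introduction}

A quadratic form is \emph{weakly isotropic} if some orthogonal sum of copies of it is isotropic. By a classical theorem of Br\"ocker and Prestel (\cite{Bro74}, \cite{Pre84}), this property can be tested over the real closures and the real henselizations of the ground field. The theorem does not say how many variables of the form are needed. That is measured by the invariant $w(F)$, the least $n$ such that every weakly isotropic form over $F$ has a weakly isotropic subform of dimension at most $n$; see \cite{Bec06}. For a real field the smallest possible value is $2$. When it is attained, every torsion form is an orthogonal sum of binary torsion forms.

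For function fields in one variable over a henselian valued field, one hopes to bound such invariants in terms of function fields over the residue field. For the $u$-invariant this was done in \cite{HHK09} for complete discretely valued fields, and in \cite{BDM25} for arbitrary value groups. The corresponding quantity for weak isotropy is
\[\tw(K)=\sup\{\,w(F) \mid F/K \text{ a function field in one variable}\,\}.\]
Archita and Becher \cite{AB26} studied its behavior with respect to henselian valuations, and proved that $\tw(K)\le 2$ if $K$ is hereditarily pythagorean. They asked whether $\tw(K)=\tw(Kv)$ holds for every henselian valuation $v$ on $K$ with residue field $Kv$ of characteristic different from $2$ (\cite[Question~5.5]{AB26}).

In this paper we show that it does. The following is Theorem~\ref{main}.

\begin{thm*}
If $v$ is a henselian valuation on a field $K$ and $\operatorname{char}(Kv)\ne 2$, then $\tw(K)=\tw(Kv)$.
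\end{thm*}

The main step is a local-global principle (Theorem~\ref{lgp}). Over a semiglobal field, a weakly isotropic form of dimension at least three that has no proper weakly isotropic subform keeps this property over the residue field of some real valuation. To prove this, we start with weakly isotropic hyperplanes at the individual valuations and combine them into a single hyperplane. The difficulty lies on the overlaps, where two given hyperplanes are unrelated and we have no way of prescribing either of them. We show that no compatibility is needed. After one of the two normal vectors $x,y$ has been rescaled, all the hyperplanes $(x+f^2y)^\perp$ are weakly isotropic wherever $x^\perp$ and $y^\perp$ both are (Lemma~\ref{convex}). This leaves $f$ free to select $x$ or $y$ at the remaining valuations.

Besides the Br\"ocker--Prestel theorem, we use Prestel's method of semiorderings, and an approximation lemma for compact sets of valuations of the kind treated systematically in \cite{ADF20}. The argument also applies to fields such as $k((x,y))$. In the last section we determine the optimal bound for $w$ over their finite extensions, and deduce decomposition theorems for torsion forms.

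\section{Minimal weakly isotropic forms}

In this section we introduce the invariants and relate them to residue fields.

All fields, including residue fields, have characteristic different from $2$. A \emph{form} is a regular quadratic form $\vf$ on a finite dimensional vector space $V$. We write $b$ for the symmetric bilinear form with $b(x,x)=\vf(x)$. A \emph{subform} is the restriction of $\vf$ to a subspace on which it is regular. If $\vf(x)\neq 0$, we write $x^\perp$ both for the hyperplane orthogonal to $x$ and for the corresponding subform. A \emph{function field in one variable} over $K$ is a finitely generated extension of transcendence degree one. A field is \emph{real} if $-1$ is not a sum of squares in it.

\begin{defn}
A form $\vf$ over $F$ is \emph{weakly isotropic} if the orthogonal sum $r\times\vf$ of $r$ copies of $\vf$ is isotropic for some $r\ge1$. It is \emph{minimal} if it is weakly isotropic and no proper subform of it is. We let $w(F)\in\mathbb N\cup\{\infty\}$ be the supremum of the dimensions of the minimal forms over $F$. We let $\tw(K)$ be the supremum of $w(F)$ over all function fields in one variable $F/K$.
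\end{defn}

If $F$ is not real, then every one-dimensional form is weakly isotropic, so $w(F)=1$. If $F$ is real, then the hyperbolic plane is minimal, so $w(F)\ge2$. A minimal form of dimension at least three contains no hyperbolic plane, and is therefore anisotropic.

We refer to \cite{EP05} for valuation theory. Valuations are Krull valuations, written additively, and equivalent valuations are identified. For a valuation $u$ on $F$, we denote by $\mathcal O_u$ its valuation ring, by $Fu$ its residue field, and by $F_u$ a henselization. We call $u$ \emph{real} if $Fu$ is real. In that case $F$ is real, and
\begin{equation}\label{sos}
u(t_1^2+\dots+t_m^2)=2\min_j u(t_j)\qquad\text{for all } t_1,\dots,t_m\in F.
\end{equation}

A diagonal form whose entries are units of $\mathcal O_u$ is called \emph{unimodular} at $u$. Reducing its entries gives a form over $Fu$, its \emph{residue form}. Every form can be written as $c_1q_1\perp\dots\perp c_sq_s$, where the $q_j$ are unimodular and the values $u(c_j)$ are distinct modulo $2u(F^\times)$. The following is Springer's criterion, together with a version of it that is visibly an open condition on $u$.

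\begin{lem}\label{springer}
Let $q=c_1q_1\perp\dots\perp c_sq_s$ be as above, with bilinear form $\beta$. The following are equivalent.
\begin{enumerate}[(a)]
\item $q$ is isotropic over $F_u$.
\item One of the residue forms $\bar q_j$ is isotropic over $Fu$.
\item There are vectors $e,e'$, with coordinates in $F$, such that $\beta(e,e')\ne0$ and
\[u\bigl(q(e)q(e')/\beta(e,e')^2\bigr)>0.\]
\end{enumerate}
In particular, $q$ is weakly isotropic over $F_u$ if and only if some $\bar q_j$ is weakly isotropic over $Fu$.
\end{lem}

\begin{proof}
Recall that $F_u$ has the same value group and residue field as $F$. In a nontrivial diagonal representation of zero over $F_u$, the terms of least value all belong to one block $c_jq_j$. Rescaling and reducing gives a nontrivial zero of $\bar q_j$. So (a) implies (b).

Assume (b). Lift a nontrivial zero of $\bar q_j$ to a vector $e$ in the $j$-th block, and let $e'$ be a basis vector at which $e$ has a unit coordinate. Then $u(q(e))>u(c_j)$, while $u(q(e'))=u(\beta(e,e'))=u(c_j)$. This gives (c).

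Assume (c), and let $g$ be the displayed quotient. The Gram determinant of $e,e'$ is $-\beta(e,e')^2(1-g)$, and $1-g$ is a nonzero square in $F_u$. Hence $e,e'$ span a hyperbolic plane over $F_u$, and (a) holds. The last assertion follows by applying the equivalence to the forms $r\times q$.
\end{proof}

\begin{lem}\label{lift}
Let $u$ be a real valuation on $F$.
\begin{enumerate}[(a)]
\item Let $\vf$ be a weakly isotropic form over $F$ of dimension $n\ge3$ that is unimodular at $u$. If its residue form $\bar\vf$ is minimal, then $\vf$ is minimal.
\item We have $w(Fu)\le w(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $\vf(e_1)+\dots+\vf(e_r)=0$, where the vectors $e_j\in F^n$ are not all zero and lie in a hyperplane. After multiplying them by a common scalar, we may assume that they lie in $\mathcal O_u^n$ and that their reductions are not all zero. The hyperplane is the kernel of a linear form over $\mathcal O_u$ with nonzero reduction. So the reductions $\bar e_j$ lie in a hyperplane of $(Fu)^n$. The form $\bar\vf$ is anisotropic, hence regular on that hyperplane, and $\sum\bar\vf(\bar e_j)=0$. This contradicts the minimality of $\bar\vf$.

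(b) Since $F$ is real, $w(F)\ge2$. So consider a minimal form $\langle\bar a_1,\dots,\bar a_n\rangle$ over $Fu$ with $n\ge3$. There is a relation $\sum\bar a_i\bar\sigma_i=0$, where the $\bar\sigma_i$ are sums of squares and, say, $\bar\sigma_n\ne0$. Lift the $\bar\sigma_i$ to sums of squares $\sigma_i\in\mathcal O_u$, lift $\bar a_1,\dots,\bar a_{n-1}$ to $a_1,\dots,a_{n-1}\in\mathcal O_u$, and put $a_n=-\sigma_n^{-1}\sum_{i<n}a_i\sigma_i$. Then $a_n$ lifts $\bar a_n$, and $\langle a_1,\dots,a_n\rangle$ is weakly isotropic over $F$. It is minimal by~(a).
\end{proof}

\begin{lem}\label{trdeg}
If $L/k$ is a field extension of transcendence degree at most one, then $w(L)\le\tw(k)$.
\end{lem}

\begin{proof}
We may assume that $L$ is real. A minimal form over $L$ is defined and weakly isotropic over some finitely generated subextension $L_0/k$, and it is then minimal over $L_0$. If $L_0/k$ is transcendental, then $w(L_0)\le\tw(k)$ by definition. If $L_0/k$ is finite, then $L_0(x)$ is a function field in one variable over $k$. Lemma~\ref{lift}(b), applied to the $x$-adic valuation, gives $w(L_0)\le w(L_0(x))\le\tw(k)$.
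\end{proof}

We can now state the main result. Its proof is completed in Section~\ref{main sect}.

\begin{thm}\label{main}
Let $v$ be a henselian valuation on a field $K$, with $\operatorname{char}(Kv)\neq2$. Then
\[\tw(K)=\tw(Kv).\]
\end{thm}

\section{Preliminaries on real valuations}\label{prelim}

Let $T$ be a henselian local domain with maximal ideal $\m$ and residue field $k$. We say that $F$ is a \emph{semiglobal field over} $T$ in each of the following two situations:
\begin{enumerate}[(I)]
\item $T$ is a valuation ring of rank one, and $F$ is a function field in one variable over the fraction field of $T$.
\item $T$ is noetherian of dimension two, and $F$ is its fraction field.
\end{enumerate}
This is the terminology of \cite{BGG26}, except that the valuation in (I) need not be discrete, and the ring in (II) need not be normal.

In this section and the next, $F$ is a real semiglobal field over $T$. We let $\V$ be the set of real valuations $u$ on $F$ such that $\mathcal O_u$ dominates $T$. These valuations are nontrivial, because $\m\ne0$.

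We give $\V$ the constructible topology, which is induced by the embedding $u\mapsto\mathcal O_u$ into the compact space $\{0,1\}^F$ of subsets of $F$. The valuation rings form a closed subset of that space. A valuation ring $\mathcal O$ belongs to $\V$ exactly when it contains $T$, contains $(1+\sum t_j^2)^{-1}$ for all $t_1,\dots,t_m\in F$, and contains no $s^{-1}$ with $0\ne s\in\m$. These are closed conditions, so $\V$ is compact. For each $g\in F$, the set $\{u\in\V\mid u(g)>0\}$ is open and closed.

Recall that $u'$ is a \emph{coarsening} of $u$ if $\mathcal O_u\subseteq\mathcal O_{u'}$. In that case $F_{u'}$ embeds in $F_u$ over $F$, and $u'$ is real if $u$ is. Two valuations are \emph{independent} if they have no nontrivial common coarsening. We call a subset $Z\subseteq\V$ \emph{stable} if it contains every $u'\in\V$ that is a coarsening of a member of $Z$.

\begin{lem}\label{coarse}
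Let $u\in\V$, and let $u'$ be a nontrivial coarsening of $u$ that does not belong to $\V$. Then $u'$ is a coarsening of no other member of $\V$, and $F_u$ embeds in $F_{u'}$ over $F$.

In particular, if $A,A'\subseteq\V$ are disjoint stable subsets, then every member of $A$ is independent of every member of $A'$.
\end{lem}

\begin{proof}
The valuation $u'$ is real and $T\subseteq\mathcal O_{u'}$. Since $u'\notin\V$, its center $\p$ on $T$ is different from $\m$. Put $\bar T=T/\p\subseteq Fu'$. We claim that every algebraic extension of $Fu'$ has at most one valuation ring dominating $\bar T$.

In situation (I) we have $\p=0$. So $u'$ is trivial on the fraction field of $T$, and $Fu'$ is a finite extension of that field. The claim holds because the valuation ring $T$ is henselian.

In situation (II) we have $\p\ne0$, as $u'$ is nontrivial. So $\p$ has height one, and $\bar T$ is a one-dimensional henselian noetherian local domain. By Abhyankar's inequality \cite{Abh56}, applied to $T_\p$, the field $Fu'$ is algebraic over the fraction field of $\bar T$. In any finite extension of that fraction field, the integral closure of $\bar T$ is a Dedekind domain by the Krull--Akizuki theorem, and it is local because $\bar T$ is henselian. It is thus a discrete valuation ring, and is the only valuation ring of that extension dominating $\bar T$. The claim follows by passing to unions.

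A member of $\V$ having $u'$ as a coarsening is determined by the valuation it induces on $Fu'$, and the latter dominates $\bar T$. So the claim gives the uniqueness of $u$. It also shows that the valuation induced by $u$ on $Fu'$ is henselian. A composition of henselian valuations is henselian, so $u$ extends to a henselian valuation on $F_{u'}$. Hence $F_u$ embeds in $F_{u'}$.

For the last assertion, consider a nontrivial common coarsening of a member of $A$ and a member of $A'$. By the uniqueness just proved, it belongs to $\V$. By stability it then lies in $A\cap A'$, which is empty.
\end{proof}

We use the Br\"ocker--Prestel theorem in the following form (\cite{Bro74}; \cite[\S8]{Pre84}): \emph{a form over a real field is weakly isotropic if it is indefinite at every ordering and is weakly isotropic over the henselization at every nontrivial real valuation.} For semiglobal fields, it is enough to test the valuations in $\V$.

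\begin{prop}\label{BP}
The set $\V$ is nonempty. A form over $F$ that is weakly isotropic over $F_u$ for all $u\in\V$ is weakly isotropic over $F$.
\end{prop}

\begin{proof}
Fix an ordering of $F$. The convex hull of $T$ in $F$ is the ring $\mathcal O_u$ of a real valuation $u$. For $0\ne s\in\m$ and $t\in T$, the element $1-s^2t^2$ is a nonzero square by Hensel's lemma, so $|t|<|s^{-1}|$. Hence $s^{-1}\notin\mathcal O_u$, and $u\in\V$. The convex hull of $T$ in the real closure of $F$ is a henselian valuation ring, so $F_u$ embeds in that real closure. The given form is therefore indefinite at the ordering.

Now let $u'$ be a nontrivial real valuation on $F$. By the Baer--Krull theorem, there is an ordering for which $\mathcal O_{u'}$ is convex. Let $u\in\V$ be attached to this ordering as above. The convex subrings of an ordered field form a chain, so one of $u,u'$ is a coarsening of the other. If $u$ is a coarsening of $u'$, then $F_u$ embeds in $F_{u'}$. If $u'$ is a coarsening of $u$, then either $u'\in\V$, or $F_u$ embeds in $F_{u'}$ by Lemma~\ref{coarse}. In all cases the form is weakly isotropic over $F_{u'}$, and the Br\"ocker--Prestel theorem applies.
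\end{proof}

The next lemma extends the usual approximation theorem to compact sets. Much more general results of this type are proved in \cite{ADF20}. For real valuations there is a short argument, which we include.

\begin{lem}\label{separate}
Let $A,A'\subseteq\V$ be nonempty, disjoint, closed and stable. Let $c\in F^\times$ satisfy $u(c)\ge0$ for all $u\in\V$. Then there exists $f\in F^\times$ with
\[u(f)>u(c)\ \text{ for all }u\in A,\qquad u(f)<-u(c)\ \text{ for all }u\in A'.\]
\end{lem}

\begin{proof}
Fix $u_0\in A$. By Lemma~\ref{coarse}, each $u'\in A'$ is independent of $u_0$. So the approximation theorem \cite[Theorem~2.4.1]{EP05} provides $h\in F^\times$ with $u_0(h)>u_0(c)$ and $u'(h)<-u'(c)$. The second condition is open in $u'$. As $A'$ is compact, there are $h_1,\dots,h_m\in F^\times$ that all satisfy the first condition, and such that at each point of $A'$ at least one of them satisfies the second. Put $g=\sum h_j^2$. By \eqref{sos} and the hypothesis on $c$, we have $u_0(g)>u_0(c)$, and $u(g)<-u(c)$ for all $u\in A'$.

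Now let $u_0$ vary. As $A$ is compact, we obtain $g_1,\dots,g_l\in F^\times$ such that $u(g_i)<-u(c)$ for all $i$ and all $u\in A'$, while for each $u\in A$ we have $u(g_i)>u(c)$ for some $i$. Put $f=(\sum g_i^{-2})^{-1}$. Then $u(f)=2\max_i u(g_i)$ for all $u\in\V$, so $f$ has the required properties.
\end{proof}

\section{Patching weakly isotropic hyperplanes}

We begin with the statement that will be used on overlaps. It holds over any field. The set $S$ in its proof is, up to sign, a semiordering in the sense of \cite{Pre84}, and its construction is the standard one.

\begin{lem}\label{convex}
Let $(V,\vf)$ be a form over a field $L$, and let $x,y\in V$ be such that $\vf(x)$, $\vf(y)$ and $\vf(x+y)$ are nonzero. Suppose that $x^\perp$ and $y^\perp$ are weakly isotropic, and that $b(x,y)=t^2\vf(x)$ for some $t\in L$. Then $(x+y)^\perp$ is weakly isotropic.
\end{lem}

\begin{proof}
Put $z=x+y$, and suppose that $z^\perp$ is not weakly isotropic. Since $\dim z^\perp=\dim x^\perp>0$, the field $L$ is real. The set of finite sums of values of $\vf$ on $z^\perp$ satisfies the conditions
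\begin{equation}\label{semi}
S+S\subseteq S,\qquad a^2S\subseteq S\ \text{ for all }a\in L,\qquad S\cap-S=\{0\}.
\end{equation}
By Zorn's lemma, it is contained in a maximal subset $S\subseteq L$ satisfying \eqref{semi}.

We check that $L=S\cup-S$. Let $a\notin S$, and let $S'$ be the set of elements $s-a\sigma$, where $s\in S$ and $\sigma$ is a sum of squares. Then $S'$ satisfies the first two conditions. Suppose that $(s-a\sigma)+(s'-a\sigma')=0$. If $\sigma+\sigma'\neq0$, then $a=(s+s')/(\sigma+\sigma')$ lies in $S$, because the inverse of a nonzero sum of squares is a sum of squares. So $\sigma+\sigma'=0$, and it follows that $\sigma,\sigma',s,s'$ are all zero. Hence $S'$ satisfies \eqref{semi}. By maximality $S'=S$, so $-a\in S$.

Call the nonzero elements of $S$ positive, and those of $-S$ negative. Each of these two classes is closed under addition and under multiplication by nonzero squares. By construction, $\vf$ is positive on every nonzero vector of $z^\perp$.

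Since $x^\perp$ is weakly isotropic, an orthogonal basis of $x^\perp$ contains a vector $x'$ with $\vf(x')$ negative. If $\vf(x)$ were negative as well, then $\vf$ would be negative on every nonzero vector of the plane $Lx\oplus Lx'$. This is impossible, because that plane meets the hyperplane $z^\perp$ nontrivially. Thus $\vf(x)$ is positive, and by the same argument so is $\vf(y)$. Therefore
\[\vf(z)=(1+2t^2)\vf(x)+\vf(y)\]
is positive. But then $\vf$ is positive on every nonzero vector of $V=z^\perp\oplus Lz$, contrary to the choice of $x'$.
\end{proof}

We return to the real semiglobal field $F$, and fix an anisotropic form $(V,\vf)$ over $F$ of dimension at least two. For every nonzero $x\in V$, the form $x^\perp$ is then regular, and we define
\[B(x)=\{u\in\V\mid x^\perp\text{ is not weakly isotropic over }F_u\}.\]
This set depends only on the line $Fx$.

\begin{lem}\label{open}
Let $x\in V$ be nonzero.
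\begin{enumerate}[(a)]
\item The set $B(x)$ is closed and stable.
\item Let $y\in V\smallsetminus Fx$, and let $A\subseteq\V$ be a closed set disjoint from $B(x)$. Then there is an element $c\in F^\times$, with $u(c)\ge0$ for all $u\in\V$, such that
\[u\notin B(x+\lambda y)\quad\text{whenever } u\in A,\ \lambda\in F\text{ and } u(\lambda)>u(c).\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_0\in\V\smallsetminus B(x)$, and choose $r$ such that $r\times x^\perp$ is isotropic over $F_{u_0}$. Let $q=r\times\vf$, with bilinear form $\beta$. By Lemma~\ref{springer} there are $e,e'\in(x^\perp)^r$ with $\beta(e,e')\ne0$ such that $g=q(e)q(e')/\beta(e,e')^2$ satisfies $u_0(g)>0$. By the same lemma, the open neighborhood
\[U=\{u\in\V\mid u(g)>0\}\]
of $u_0$ is disjoint from $B(x)$. Moreover, $U$ contains every member of $\V$ of which $u_0$ is a coarsening. This proves (a).

For (b), put $z_\lambda=x+\lambda y$ and consider the linear map
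\[\pi_\lambda\colon x^\perp\to z_\lambda^\perp,\qquad \pi_\lambda(a)=\vf(x)^{-1}\bigl(b(z_\lambda,x)\,a-b(z_\lambda,a)\,x\bigr).\]
It depends polynomially on $\lambda$, and $\pi_0$ is the identity. We apply it componentwise to $e$ and $e'$, and set
\[P(\lambda)=\frac{q(\pi_\lambda e)\,q(\pi_\lambda e')}{\beta(e,e')^2},\qquad R(\lambda)=\frac{\beta(\pi_\lambda e,\pi_\lambda e')}{\beta(e,e')}.\]
These are polynomials over $F$ with $P(0)=g$ and $R(0)=1$. Let $t_1,\dots,t_m$ be their coefficients in positive degrees, and put $c_U=(1+\sum t_j^2)^{-1}$. By \eqref{sos}, every $u\in\V$ satisfies $u(c_U)\ge0$ and $u(c_U)\ge-u(t_j)$ for all $j$. If $u\in U$ and $u(\lambda)>u(c_U)$, then $u(t_j\lambda^i)>0$ for all $j$ and all $i\ge1$. Hence $u(P(\lambda))>0$ and $u(R(\lambda))=0$. By Lemma~\ref{springer}, the form $r\times z_\lambda^\perp$ is then isotropic over $F_u$.

Finitely many such sets $U$ cover the compact set $A$. We take $c$ to be the product of the corresponding elements $c_U$.
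\end{proof}

The next proposition replaces two hyperplanes by one.

\begin{prop}\label{patch}
Let $Z\subseteq\V$ be closed and stable, and let $x,y\in V$ be nonzero vectors with $Z\cap B(x)\cap B(y)=\varnothing$. Then there is a nonzero $z\in V$ with $Z\cap B(z)=\varnothing$.
\end{prop}

\begin{proof}
Put $A=Z\cap B(y)$ and $A'=Z\cap B(x)$. These sets are disjoint, and they are closed and stable by Lemma~\ref{open}(a). If one of them is empty, we take $z=y$ or $z=x$. So assume that both are nonempty. Then $B(x)\ne B(y)$, so $x$ and $y$ are linearly independent.

Let $t=b(x,y)$. If $t\ne0$, replace $y$ by $t\vf(x)y$, which does not change $B(y)$. Whether or not $t$ is zero, we now have
\[b(x,y)=t^2\vf(x).\]

Apply Lemma~\ref{open}(b) to $(x,y,A)$ and to $(y,x,A')$, and let $c$ be the product of the two resulting elements. Choose $f\in F^\times$ as in Lemma~\ref{separate}, and put
\[z=x+f^2y.\]
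Then $z\ne0$, so $\vf(z)\ne0$. Let $u\in Z$. There are three cases.

If $u\in A$, then $u(f^2)>u(c)$, so $u\notin B(z)$ by the choice of $c$.

If $u\in A'$, then $u(f^{-2})>u(c)$, so $u\notin B(y+f^{-2}x)=B(z)$.

If $u\notin A\cup A'$, then $x^\perp$ and $(f^2y)^\perp$ are both weakly isotropic over $F_u$. Moreover $b(x,f^2y)=(ft)^2\vf(x)$. Lemma~\ref{convex}, applied over $F_u$, shows that $u\notin B(z)$.
\end{proof}

We now obtain the local-global principle for minimality.

\begin{thm}\label{lgp}
Let $F$ be a real semiglobal field over $T$, and let $\vf$ be a weakly isotropic form over $F$ of dimension at least three. Then $\vf$ is minimal if and only if, for some $u\in\V$, it is similar to a form that is unimodular at $u$ and whose residue form is minimal over $Fu$.
\end{thm}

\begin{proof}
The condition is sufficient by Lemma~\ref{lift}(a). Conversely, suppose that $\vf$ is minimal. Then it is anisotropic, so the sets $B(x)$ are defined. We claim that some $u\in\V$ lies in $B(x)$ for all nonzero $x\in V$.

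If not, then by compactness there are nonzero $x_1,\dots,x_s\in V$ with $B(x_1)\cap\dots\cap B(x_s)=\varnothing$. Take $s\geq 1$ as small as possible. If $s\ge2$, apply Proposition~\ref{patch} to $x_1,x_2$ and $Z=B(x_3)\cap\dots\cap B(x_s)$, where $Z=\V$ if $s=2$. This replaces $x_1,x_2$ by a single vector, contrary to the choice of $s$. So $s=1$ and $B(x_1)=\varnothing$. By Proposition~\ref{BP}, the proper subform $x_1^\perp$ is weakly isotropic over $F$. This contradicts minimality, and the claim follows.

Fix $u$ as in the claim, and write $\vf=c_1\vf_1\perp\dots\perp c_l\vf_l$ as in Lemma~\ref{springer}, with all $\vf_j$ of positive dimension. One of the residue forms, say $\bar\vf_1$, is weakly isotropic. Suppose that $l\ge2$, and let $x$ be a basis vector of the second block. Then $x^\perp$ contains $c_1\vf_1$, so it is weakly isotropic over $F_u$, contrary to $u\in B(x)$. Hence $l=1$, and after scaling we may assume that $\vf$ is unimodular at $u$, with $V=F^n$.

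If $\bar\vf$ were not minimal, there would be a vector $\bar x$ with $\bar\vf(\bar x)\ne0$ and $\bar x^\perp$ weakly isotropic. Lift it to $x\in\mathcal O_u^n$. Since $\vf(x)$ is a unit, $\mathcal O_ux$ is an orthogonal direct summand of $\mathcal O_u^n$. Its complement can be diagonalized over $\mathcal O_u$, which shows that $x^\perp$ is unimodular with residue form $\bar x^\perp$. Lemma~\ref{springer} then gives $u\notin B(x)$, again a contradiction. So $\bar\vf$ is minimal.
\end{proof}

\begin{cor}\label{formula}
Let $F$ be a semiglobal field over $T$, and let $k$ be the residue field of $T$. Then $w(F)\le\tw(k)$. If $F$ is real, then
\[w(F)=\sup_{u\in\V}w(Fu).\]
\end{cor}

\begin{proof}
If $F$ is not real, then $w(F)=1$. Suppose that $F$ is real. Since $\V\ne\varnothing$ and the fields $Fu$ are real, the supremum is at least $2$. The equality therefore follows from Theorem~\ref{lgp} and Lemma~\ref{lift}(b).

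For $u\in\V$, the extension $Fu/k$ has transcendence degree at most one. In situation (I) this holds because $F$ has transcendence degree one over the fraction field of $T$. In situation (II) it follows from Abhyankar's inequality \cite{Abh56}, as $u$ is nontrivial. So $w(Fu)\le\tw(k)$ by Lemma~\ref{trdeg}.
\end{proof}

\section{Proof of the main theorem}\label{main sect}

It remains to prove the lower bound, and to pass from rank one to arbitrary value groups.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $k=Kv$. If $k$ is not real, then $K$ is not real by Hensel's lemma, and both sides are equal to $1$. So assume that $k$ is real; in particular, it has characteristic zero.

We first show that $\tw(k)\le\tw(K)$. Let $E/k$ be a real function field in one variable, written as a simple finite extension of $k(x)$. The Gauss extension of $v$ to $K(x)$ has residue field $k(x)$. Lift the minimal polynomial of a generator of $E/k(x)$ to a monic polynomial over the Gauss valuation ring, and adjoin a root. This gives a finite extension $F/K(x)$ carrying a valuation with residue field $E$. By Lemma~\ref{lift}(b), we have $w(E)\le w(F)\le\tw(K)$.

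Next we prove that $\tw(K)\le\tw(k)$ when $v$ has finite rank $\rho$, by induction on $\rho$. If $\rho=0$, then $K=k$. If $\rho\ge1$, let $v'$ be the coarsening of $v$ of rank one. It is henselian, and $v$ induces on $Kv'$ a henselian valuation of rank $\rho-1$ with residue field $k$. Every function field in one variable over $K$ is a semiglobal field over $\mathcal O_{v'}$. Corollary~\ref{formula} and the inductive hypothesis give
\[\tw(K)\le\tw(Kv')\le\tw(k).\]

Finally, let $v$ be arbitrary, and let $\vf$ be a minimal diagonal form over a function field in one variable $F=K(x,\theta)$, where $\theta$ is algebraic over $K(x)$. Since $v$ is henselian of residue characteristic zero, $\mathcal O_v$ contains a subfield $k'$ that maps isomorphically onto $k$. Choose a finitely generated extension $K_0/k'$ inside $K$ with the following properties: $\theta$ is algebraic over $K_0(x)$, and $K_0(x,\theta)$ contains the entries of $\vf$ and the coordinates of an isotropic vector of some $r\times\vf$.

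Let $K_1$ be the relative algebraic closure of $K_0$ in $K$. The restriction of $v$ to $K_1$ is henselian and has residue field $k$. Its rank is at most the transcendence degree of $K_1/k'$, which is finite. The form $\vf$ is weakly isotropic over $F_1=K_1(x,\theta)$. It is minimal over $F_1$, because a proper weakly isotropic subform over $F_1$ would give one over $F$. By the case of finite rank,
\[\dim\vf\le w(F_1)\le\tw(K_1)\le\tw(k).\]
Thus $\tw(K)\le\tw(k)$.
\end{proof}

\section{Applications}

The bound of Corollary~\ref{formula} is also sharp for power series in two variables. We write $k((x,y))$ for the fraction field of $k[[x,y]]$.

\begin{prop}\label{two variables}
For every field $k$ of characteristic different from $2$, the supremum of $w(F)$ over all finite extensions $F/k((x,y))$ is equal to $\tw(k)$.
\end{prop}

\begin{proof}
Such a field $F$ is the fraction field of a domain $T$ that is finite over $k[[x,y]]$. The ring $T$ is a two-dimensional complete noetherian local domain, whose residue field $k_1$ is finite over $k$. Corollary~\ref{formula} gives $w(F)\le\tw(k_1)\le\tw(k)$.

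Conversely, the order valuation of $k[[x,y]]$ has a rational function field in one variable over $k$ as its residue field. As in the proof of Theorem~\ref{main}, every real function field in one variable $E/k$ is therefore the residue field of a valuation on some finite extension $F/k((x,y))$. Then $w(E)\le w(F)$ by Lemma~\ref{lift}(b).
\end{proof}

Recall that a form is \emph{torsion} if some orthogonal sum of copies of it is hyperbolic, and is \emph{strongly anisotropic} if it is not weakly isotropic. The zero-dimensional form is strongly anisotropic.

\begin{prop}\label{decompose}
Let $k$ be a field with $\tw(k)=m<\infty$. Let $F$ be a real field that is either
\begin{enumerate}[(a)]
\item a function field in one variable over a henselian valued field with residue field $k$, or
\item the fraction field of a two-dimensional henselian noetherian local domain whose residue field is a finite extension of $k$.
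\end{enumerate}
Then every form over $F$ is the orthogonal sum of a strongly anisotropic form and of weakly isotropic forms of dimension at most $m$. If $m\le2$, then every torsion form over $F$ is an orthogonal sum of binary torsion forms.
\end{prop}

\begin{proof}
We have $w(F)\le m$, by Theorem~\ref{main} in case (a) and by Corollary~\ref{formula} in case (b). The first assertion follows by splitting off minimal subforms as long as possible.

Suppose that $m\le2$. Since $F$ is real, the subforms that were split off are binary. Each is of the shape $\langle a,-a\sigma\rangle$ with $\sigma$ a nonzero sum of squares, and is therefore torsion. If the original form is torsion, then so is the strongly anisotropic summand. That summand then has dimension zero, because a torsion form of positive dimension is weakly isotropic.
\end{proof}

For example, let $k$ be real closed. By Witt's theorem (\cite{Wit37}; see also \cite{ELP73}), every totally indefinite form of dimension at least three over a function field in one variable over $k$ is isotropic. So $\tw(k)=2$, and torsion forms over every real finite extension of $\mathbb R((x,y))$ are orthogonal sums of binary torsion forms. By the theorem of Archita and Becher quoted in the introduction, the same holds with $\mathbb R$ replaced by any hereditarily pythagorean field.

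\begin{rem}
The restriction to one variable, or to local domains of dimension two, is used in Lemma~\ref{coarse}. In higher dimension, two members of $\V$ can have a nontrivial common coarsening without having one in $\V$, and the proof of Lemma~\ref{separate} breaks down. We make no claim about the analog of Theorem~\ref{main} for function fields in several variables.
\end{rem}

\begin{thebibliography}{BGG26}

\bibitem[Abh56]{Abh56}
S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

\bibitem[ADF20]{ADF20}
S.~Anscombe, P.~Dittmann, and A.~Fehm, \emph{Approximation theorems for spaces of localities}, Math. Z. \textbf{296} (2020), 1471--1499.

\bibitem[AB26]{AB26}
M.~Archita and K.~J. Becher, \emph{Fields where torsion forms decompose}, preprint (2026), arXiv:2605.13844.

\bibitem[Bec06]{Bec06}
K.~J. Becher, \emph{Minimal weakly isotropic forms}, Math. Z. \textbf{252} (2006), 91--102.

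\bibitem[BDM25]{BDM25}
K.~J. Becher, N.~Daans, and V.~Mehmeti, \emph{The $u$-invariant of function fields in one variable}, preprint (2025).

\bibitem[BGG26]{BGG26}
K.~J. Becher, D.~Grimm, and P.~Gupta, \emph{A local-local principle for quadratic forms over semiglobal fields}, preprint (2026), arXiv:2611.21870.

\bibitem[Br\"o74]{Bro74}
L.~Br\"ocker, \emph{Zur Theorie der quadratischen Formen \"uber formal reellen K\"orpern}, Math. Ann. \textbf{210} (1974), 233--256.

\bibitem[ELP73]{ELP73}
R.~Elman, T.~Y. Lam, and A.~Prestel, \emph{On some Hasse principles over formally real fields}, Math. Z. \textbf{134} (1973), 291--301.

\bibitem[EP05]{EP05}
A.~J. Engler and A.~Prestel, \emph{Valued Fields}, Springer Monographs in Mathematics, Springer, Berlin, 2005.

\bibitem[HHK09]{HHK09}
D.~Harbater, J.~Hartmann, and D.~Krashen, \emph{Applications of patching to quadratic forms and central simple algebras}, Invent. Math. \textbf{178} (2009), 231--263.

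\bibitem[Pre84]{Pre84}
A.~Prestel, \emph{Lectures on Formally Real Fields}, Lecture Notes in Mathematics, vol.~1093, Springer, Berlin, 1984.

\bibitem[Wit37]{Wit37}
E.~Witt, \emph{Theorie der quadratischen Formen in beliebigen K\"orpern}, J. Reine Angew. Math. \textbf{176} (1937), 31--44.

\end{thebibliography}

\end{document}
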